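\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\cpx}[1]{\|#1\|}
\newcommand{\ord}{\operatorname{ord}_3}

\title{Counting the integers of defect less than $r$, uniformly in $r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cpx{n}$ be the integer complexity of $n$, and let $\delta(n)=\cpx{n}-3\log_3n$ be its defect. Altman and Zelinsky proved that, for fixed $r$, the number $A_r(x)$ of $n\le x$ with $\delta(n)<r$ has order $(\log x)^{\lfloor r\rfloor+1}$. We find the asymptotic constant, and we let $r$ grow with $x$. For integers $r$ we prove $A_r(x)\sim (r+1)^r(\log_3x)^{r+1}/(r+1)!^2$ when $1\le r\le(\log_3 x)^{0.0968\ldots}$, and this exponent is best possible. A longer explicit formula holds up to $r=(\log x)^{2/5-\varepsilon}$. Finally, we determine $A_r(x)$ to within a factor $e^{o(r)}$, in terms of a single concave function, with no restriction on the growth of $r$.
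\end{abstract}

\maketitle

\section{Introduction}

Every natural number $n$ can be built from copies of $1$ by additions and multiplications. The fewest copies that suffice is the \emph{complexity} $\cpx{n}$, a quantity going back to Mahler and Popken \cite{MP}. For $n>1$ it lies between $3\log_3n$ and $3\log_2n$ (see Guy \cite{Guy}). To study the numbers near the lower end, Altman and Zelinsky \cite{AZ} introduced the \emph{defect} and its counting function,
\[
\delta(n)=\cpx{n}-3\log_3n,\qquad A_r(x)=\#\{n\le x:\delta(n)<r\}.
\]
From a recursive classification of the numbers of small defect they deduced the following.

\begin{thm}[{\cite[Theorem 52]{AZ}}]\label{old}
For fixed $r>0$ one has $A_r(x)=\Theta_r((\log x)^{\lfloor r\rfloor+1})$.
\end{thm}

Altman \cite{Awo,Arep} went on to describe the numbers of bounded defect by finitely many ``low-defect polynomials'', which he encoded by rooted trees. Altman and Arias de Reyna \cite{AA} singled out the ``substantial'' polynomials, those of largest degree for their defect. These papers keep $r$ fixed. Recently Konyagin and Oganesyan \cite{KO} proved that $\cpx{n}>3.06\log_3n$ for almost all $n$. Their proof gives an upper bound for $A_r(x)$ which is uniform in $r$, of the shape $(C\log x/r)^{r/0.48+O(1)}$. The exponent here is about twice that of Theorem~\ref{old}.

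In this paper we prove matching upper and lower estimates, both for fixed $r$ and for $r$ growing at any rate.

\subsection{Main Results}

Throughout, $C$ denotes an absolute constant which may change from one occurrence to the next, and
\[
L=\log_3x,\qquad \alpha=\delta(2)=0.10721\ldots,\qquad \beta=\delta(5)=0.60507\ldots.
\]
First, we find the constant in Theorem~\ref{old}. For $0\le t<1$ let $N_m(t)$ be the number of ordered $m$-tuples of values of $\delta$ with sum at most $t$. It is finite, and can be read off from Theorem~\ref{list} below.

\begin{thm}\label{fixed}
Fix a real $r\ge1$ and put $m=\lfloor r\rfloor+1$. As $x\to\infty$,
\[
A_r(x)\sim\frac{m^{m-1}}{m!^2}\,N_m(r-\lfloor r\rfloor)\,L^m.
\]
\end{thm}

For example, $A_1(x)\sim L^2/2$, $A_2(x)\sim L^3/4$ and $A_3(x)\sim L^4/9$. This result is proved in Section~\ref{secfixed}.

Secondly, we give an asymptotic formula in which $r$ may be a power of $\log x$. For integers $m\ge1$ and $i,j\ge0$ put
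\begin{gather*}
W(m,i,j)=\frac{m^{m-1}}{m!^2}\binom{m+i-1}{i}\binom{m+j-1}{j}L^m,\\
M(t)=\sum_{m-1+i\alpha+j\beta\le t}W(m,i,j).
\end{gather*}

\begin{thm}\label{uniform}
As $x\to\infty$ we have $A_r(x)\sim M(r)$, uniformly for integers $1\le r\le L^{2/5}(\log L)^{-C}$.
\end{thm}

\begin{cor}\label{closed}
Let $\xi=\alpha/(1+\alpha)=0.0968\ldots$. Uniformly for integers $1\le r\le L^{\xi}$,
\[
A_r(x)\sim\frac{(r+1)^r}{(r+1)!^2}\,L^{r+1}.
\]
If instead $r=\lfloor L^{\xi'}\rfloor$ with $\xi<\xi'<1$ fixed, then the ratio of the left side to the right side tends to infinity.
\end{cor}

These are established in Sections~\ref{secuniform} and~\ref{secclosed}.

Thirdly, we estimate $\log A_r(x)$ in the whole range. Put
\[
P(u)=\frac1{(1-u^\alpha)(1-u^\beta)},\qquad
\Psi(\theta)=\min_{0<u<1}\Bigl(\theta\log\frac1u+euP(u)\Bigr).
\]

\begin{thm}\label{logthm}
For all real $1\le r\le L$, with $\theta=r/L$,
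\[
\log A_r(x)=L\Psi(\theta)+O\bigl((1+r\theta^{2/3})\log^C(2/\theta)\bigr).
\]
Moreover $\Psi(\theta)=\theta\log(e^2/\theta)+(1+o(1))\,\theta(\theta/e)^\alpha$ as $\theta\to0$.
\end{thm}

\begin{thm}\label{whole}
The limit $\Phi(\theta)=\lim_{x\to\infty}L^{-1}\log A_{\theta L}(x)$ exists for every $\theta>0$, and $\Phi$ is concave. If $x$ and the integer $r$ tend to infinity in any manner, then
\[
\log A_r(x)=L\,\Phi\Bigl(\frac{r+1}L\Bigr)+o(r).
\]
If in addition $r=o(L)$, then $A_r(x)=\bigl((e^2+o(1))L/r\bigr)^{r+1}$.
\end{thm}

These two theorems are proved in Sections~\ref{seclog} and~\ref{secwhole}.

\subsection{Discussion}

The upper bounds come from counting trees, which accounts for Cayley's number $m^{m-1}$. Our trees are a variant of Altman's \cite{Arep}, and those giving the main term of Theorem~\ref{fixed} correspond to substantial polynomials \cite{AA}.

The lower bounds require that different trees usually give different integers. An expression with $r$ additions can expand into $2^r$ terms, far more than the number of ternary digits available, so its terms cannot be read off directly. Our main tool, Theorem~\ref{method}, shows that the first digit at which two typical trees disagree is governed by a small set of terms.

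We do not obtain an asymptotic formula for $A_r(x)$ itself beyond $r=L^{2/5}$. At about that point the terms in this small set begin to collide. The formula of Theorem~\ref{uniform} should in any case need correcting soon afterwards, since we expect factors $7$ to contribute from $r=L^{\delta(7)/(1+\delta(7))}\approx L^{0.407}$ on. We also know no formula for $\Phi$, apart from its approximation by $\Psi$ near $0$, and we do not improve the constant $3.06$ of \cite{KO}.

\section{Defects and trees}

\subsection{Known results}

The defect satisfies $\delta(ab)\le\delta(a)+\delta(b)$. As in \cite{AZ}, a factorization $n=n_1\cdots n_k$ is \emph{good} if $\cpx{n}=\sum\cpx{n_i}$, or equivalently $\delta(n)=\sum\delta(n_i)$. We call $p\ge2$ \emph{irreducible} if it has no good factorization with more than one factor. Every $n\ge2$ has a good factorization into irreducibles, and a subproduct of a good factorization is good \cite[Section 3]{AZ}.

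\begin{thm}[{\cite[Section 6.2]{AZ}}]\label{list}
The numbers of defect less than $1$ are the $a3^k>1$ with $k\ge0$ and $a$ one of
\[
2^i\ (i\le9),\quad 5\cdot2^i\ (i\le3),\quad 7\cdot2^i\ (i\le2),\quad 13,\quad 19,\quad 3^i+1\ (i\ge1).
\]
Their complexities are $3k$ plus $2i$, $5+2i$, $6+2i$, $8$, $9$, $3i+1$, respectively.
\end{thm}

In particular, for $t<1$ only finitely many defects are at most $t$. Also every irreducible $p>5$ has $\delta(p)\ge\delta(7)=0.686\ldots$.

We need two special cases of the estimates for linear forms in logarithms of Baker and W\"ustholz \cite{BW} and of Yu \cite{Yu}. If $H\ge2$ and the integers $i,j,k$ are at most $H$ in absolute value, with $(i,j)\ne(0,0)$, then
\begin{equation}\label{baker}
|i\log2+j\log5+k\log3|\ge H^{-C},\qquad \ord(2^i5^j-1)\le C\log H.
\end{equation}

\subsection{The tree of a number}

\begin{lem}\label{split}
Let $Y\ge4$ be an integer and let $p>Y$ be irreducible. Then $p=a+b$ with $a\ge4$ and $\delta(p)=\delta(a)+\gamma$, where $\gamma\ge\cpx{b}/3$ and either
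\[
b=1,\quad\gamma\ge1-3/Y,\qquad\text{or}\qquad\cpx{b}\ge5,\quad\gamma\ge\cpx{b}-2.
\]
\end{lem}

\begin{proof}
Write $p=a+b$ with $\cpx{p}=\cpx{a}+\cpx{b}$ and $b$ least, so that $b\le a$. If $2\le b\le5$, then $\cpx{b}=\cpx{b-1}+1$, and $(p-1)+1$ would be such a decomposition too. So $b=1$ or $b\ge6$. We have $\gamma=\cpx{b}-3\log_3(1+b/a)$. If $b=1$ then $a\ge Y$, and $3\log_3(1+1/Y)\le\min(2/3,3/Y)$. If $b\ge6$ then $\cpx{b}\ge5$, and we use $3\log_32<2$.
\end{proof}

Given $n\ge2$, take a good factorization into irreducibles and place the factors $p\le Y$ at a root vertex. For each remaining factor $p=a+b$, give the root a child which carries the number $b$, and repeat the construction there with $a$. We call the result a \emph{$Y$-tree} of $n$. If $c_v$ is the product of the factors placed at $v$, then $n$ is the value at the root of
\[
n_v=c_v\prod_{w\text{ child of }v}(n_w+b_w).
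\]
So the tree determines $n$, and $\prod c_v\le n$. The defect of $n$ is the sum of the $\delta(p)$ over all placed factors and of the numbers $\gamma$ from Lemma~\ref{split}. Hence, if $\delta(n)<r$ and the tree has $m$ vertices,
\begin{gather}
m-1\le\sum\cpx{b_v}<3r,\qquad\sum\delta(p)<r,\label{rough}\\
m-1+\sum\delta(p)+\sum_{b_v>1}(\cpx{b_v}-3)<r+9r/Y.\label{fine}
\end{gather}

\begin{lem}\label{crude}
For $t\ge1$ and $y\ge3$ we have $A_t(y)\le(C\log y)^{4t}$.
\end{lem}

\begin{proof}
Take $Y=4$. By \eqref{rough} the tree has at most $4t$ vertices and at most $10t$ factors $2$. There are at most $3^{k/3}$ numbers of complexity $k$. So there are at most $C^t$ choices for the shape, the factors $2$ and the $b_v$. The exponent of $3$ at each vertex is at most $\log_3y$.
\end{proof}

\subsection{Counting trees}

\begin{lem}\label{count}
Let $m^2\le L$, and let $\mathcal N$ be a finite set of $m$-tuples closed under permutation. Consider rooted trees with $m$ vertices, each vertex $v$ carrying an integer $e_v\ge0$ and a further datum, where $\sum e_v\le L$ and the further data form a tuple in $\mathcal N$. The number of isomorphism classes of these is at most
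\[
(6m)^{m^2/L}\,\frac{m^{m-1}}{m!^2}\,|\mathcal N|\,L^m.
\]
\end{lem}

\begin{proof}
Take one tree from each class and add $1$ to $e_v$ at the root. List the children of each vertex in nondecreasing order of $e_v$, and add $1,2,\ldots$ to their values. The new tree determines the old one. It has no nontrivial automorphism, so it yields $m!$ different trees on the vertex set $\{1,\ldots,m\}$.

Let $\Delta$ be the largest number of children of a vertex, with $\Delta=1$ if $m=1$. The new $e_v$ are positive with sum at most $L+m\Delta$, which leaves at most $e^{m^2\Delta/L}L^m/m!$ choices for them. In a uniformly random one of the $m^{m-1}$ rooted trees on $\{1,\ldots,m\}$, the number of children of a given vertex is binomial with parameters $m-1$ and $1/m$. So $\mathbb E\,e^\Delta\le me^{e-1}\le6m$, and Jensen's inequality gives $\mathbb E\,e^{m^2\Delta/L}\le(6m)^{m^2/L}$.
\end{proof}

\section{The Separation Method}

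In this section $\ell$, $m_0$ and $B$ are positive integers, with $\ell$ sufficiently large and $4Bm_0^{5/2}\le\ell$. We put
\[
\lambda=\ell/m_0,\qquad\tau=\lambda/\sqrt{m_0},\qquad\Lambda=(\log\ell)^2,\qquad K=\Lambda^5,
\]
so that $4B\le\tau\le\lambda$. We write $X\lesssim Y$ for $X\le(\log\ell)^CY$.

A \emph{measured tree} is a rooted tree in which each vertex has an integer \emph{length} $e_v\ge1$. Let $\Omega_m(\ell)$ be the set of measured trees on $\{1,\ldots,m\}$ with $\sum e_v\le\ell$. It has $m^{m-1}\binom{\ell}{m}$ elements.

We write $y\preceq v$ if $y$ lies on the path from the root to $v$, and $v\wedge w$ for the last vertex common to the paths to $v$ and to $w$. The \emph{depth} of $v$ is $d_v=\sum_{y\preceq v}e_y$, and the largest depth in $T$ is $D(T)$. We put $\rho(v,w)=d_v+d_w-2d_{v\wedge w}$. The largest number of edges on a path descending from $z$ is denoted $g(z)$.

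\begin{defn}
A \emph{triple} $(v,w;z)=(w,v;z)$ consists of three distinct vertices. It is a \emph{fork} if $z=v\wedge w$. The \emph{level} of a vertex $v$ is $d_v$, and that of a triple is $d_v+d_w-d_z$. Let $R_K(v,w,z)$ denote the inequality
\[
(\rho(v,z)+\lambda)(|d_w-d_z|+\tau)\le K\lambda^2.
\]
A \emph{$K$-event} is a vertex, or a fork satisfying $R_K(v,w,z)$ for one of the two orderings of $v,w$. A \emph{$K$-candidate} is a vertex, or a triple which for one of the two orderings satisfies $R_K(v,w,z)$ and at least one of
\[
\text{(a) }R_K(w,v,z);\qquad\text{(b) }z\prec w\text{ and }|d_v-d_z|\le K\lambda g(z).
\]
\end{defn}

\begin{defn}
A measured tree is \emph{generic} if the following hold.
\begin{enumerate}
\item[(G1)] Every vertex has $e_v\le\Lambda\lambda$ and $d_v\le2\Lambda^2\lambda\sqrt{m_0}$.
\item[(G2)] Let $\tau\le t\le\lambda$. On any descending path with $\lceil\Lambda\lambda/t\rceil$ edges, some vertex other than the last has a child $s$ off the path with $e_s\le t/2$.
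\item[(G3)] The level of a $K$-event differs by more than $B$ from that of every $K$-candidate other than itself.
\end{enumerate}
\end{defn}

A \emph{weighted tree} $T$ is a measured tree in which each vertex also has a positive integer \emph{weight} $a_v$ prime to $3$. Its \emph{value} $n(T)$ is the value at the root of
\[
n_v=a_v3^{e_v}\prod_{w\text{ child of }v}(n_w+1).
\]
We put $\pi_v=\prod_{y\preceq v}a_y$.

\begin{thm}[Separation Theorem]\label{method}
(1) If $m_0/2\le m\le m_0$, the proportion of $\Omega_m(\ell)$ which is not generic is $\lesssim Bm_0^{5/2}/\ell$.

(2) Let $T$ and $T'$ be non-isomorphic generic weighted trees. Suppose that any number $\pi_v$ of $T$ and any number $\pi'_{v'}$ of $T'$ are either equal or incongruent modulo $3^{B+1}$. Then $n(T)\ne n(T')$, and in fact
\[
\ord\bigl(n(T)-n(T')\bigr)\le\min(D(T),D(T'))+K\lambda.
\]
\end{thm}

The proof occupies the rest of this section.

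\subsection{A Probabilistic Lemma}

\begin{lem}\label{random}
Let $m_0/2\le m\le m_0$ and $\ell\le\ell'\le2\ell$. All but a proportion $O(\ell^{-10})$ of $\Omega_m(\ell')$ satisfy (G1), (G2) and the following.
\begin{enumerate}
\item The number of $4K$-candidates is $\lesssim m$.
\item For each interval of length $\tau$, the number of $4K$-events with level in that interval is $\lesssim1$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the standard model of a random tree as a Poisson branching process. Let $q=m/\ell'$, so that $1/(4\lambda)\le q\le1/\lambda$. One particle is born at time $0$. At each integer time after its birth, a living particle undergoes a \emph{trial}: with probability $q$ it dies, leaving a Poisson number of children with mean $1$. The particles form a measured tree, in which $e_v$ is the lifetime of $v$ and $d_v$ its time of death. Given the shape, the $e_v$ are independent geometric variables. By the \emph{family} of a particle we mean that particle and its descendants.

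If the particles are numbered at random, each element of $\Omega_m(\ell')$ arises with probability at least
\[
\frac{e^{-m}}{m!}\,q^m(1-q)^{\ell'-m}\ge\frac{\ell^{-C}}{|\Omega_m(\ell')|}.
\]
Say that a property holds \emph{typically} if the probability that there are exactly $m$ particles and it fails is $O(e^{-c\Lambda})$, for an absolute $c>0$. It suffices to prove that the stated properties hold typically. We may take union bounds over $\ell^C$ cases, in particular over the first $m$ particles born and over integer parameters up to $\ell^2$. We do so without further comment.

\emph{Step 1: the shape.} Typically every vertex has at most $\Lambda$ children and length at most $\Lambda\lambda$. A family conditioned to have $k$ members is a uniform random rooted tree. By Cayley's formula for forests, the expected size of its generation $g$ is
\[
(g+1)\prod_{j=1}^g(1-j/k)\le ke^{-g^2/2k}.
\]
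So typically the family of every $z$ has at least $g(z)^2/\Lambda^2$ members. This gives (G1) and $g(z)\lesssim\sqrt m$.

The vertices with $g(z)=g\ge1$ have disjoint families, so they number $\lesssim m/g^2$. Each $z$ with $g\le g(z)<2g$ lies fewer than $g$ edges above one of them. Hence there are $\lesssim m/g$ such $z$.

For $\tau\le t\le\lambda$, a lifetime is at most $t/2$ with probability $p\gg t/\lambda$. The expected number of paths of $k$ edges which descend from a given particle and fail the condition in (G2) is $e^{-pk}$. So (G2) holds typically.

\emph{Step 2: short children.} Call a vertex \emph{$t$-short} if it has a child of length at most $t$. Typically, for all $g,t\ge1$, all $H\ge\lambda$ and all vertices $y$,
\begin{align}
\#\{t\text{-short }z:\ g\le g(z)<2g\}&\lesssim1+mt/(g\lambda),\label{short1}\\
\#\{t\text{-short }z:\ z\preceq y,\ d_y-d_z\le H\}&\lesssim1+Ht/\lambda^2.\label{short2}
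\end{align}
Indeed, let $U$ be a set of vertices determined by the shape. By Chernoff's bound, typically at most $\Lambda(1+|U|t/\lambda)$ of them have length at most $t$. With Step 1 this gives \eqref{short1}. Typically any $\lceil\Lambda\rceil$ consecutive vertices of a descending path include one of length at least $\lambda$. So the $z$ in \eqref{short2} are among the last $\lesssim H/\lambda$ vertices on the path to $y$, and we take for $U$ the children of these.

\emph{Step 3: nearby vertices.} The generating function of one time step is $f(s)=(1-q)s+qe^{s-1}$. For $0<s\le1$ we have $f(1+s)\le1+s+qs^2$, and $1/(s+qs^2)\ge1/s-q$. Let $Z$ be the number of living members of a family, $h$ steps after the birth of its founder. Iterating from $s=1/(1+qh)$ gives $\mathbb E(1+s)^Z\le2$. So typically $Z\le\Lambda(1+qh)$.

Reveal the trials one at a time, in order of time. If we select trials by a rule depending only on earlier outcomes, each selected trial is a death with probability $q$, independently of the earlier ones. Typically, for every $N$, the first $N$ selected trials include at most $\Lambda(1+N/\lambda)$ deaths. We call this the \emph{sampling bound}.

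We claim that typically, for all vertices $z$, all $H\ge\lambda$ and all intervals $I$ of length $t\ge1$,
\begin{equation}\label{ball}
\#\{v:\rho(v,z)\le H,\ d_v\in I\}\lesssim1+Ht/\lambda^2.
\end{equation}
Let $y$ be the first vertex on the path to $z$ with $d_y\ge d_z-H$. Each $v$ with $\rho(v,z)\le H$ is in the family of $y$, and dies within time $2H+\Lambda\lambda$ of the birth of $y$. In that period the family undergoes $\lesssim tH/\lambda$ trials at times in $I$. The sampling bound, applied to every particle in the role of $y$, gives \eqref{ball}.

We claim also that typically, whenever $H\ge\lambda$, $t\ge1$ and $Ht\le8K\lambda^2$,
\begin{equation}\label{pairs}
\#\{(z,w):z\ne w,\ \rho(w,z)\le H,\ |d_w-d_z|\le t\}\lesssim1+mHt/\lambda^2.
\end{equation}
Select a trial if a death there would complete such a pair with a particle already dead. As above, each dead particle causes $\lesssim tH/\lambda$ selections. So $\lesssim1+mHt/\lambda^2$ vertices occur as the later member of a pair. By \eqref{ball}, each lies in $\lesssim1$ pairs.

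\emph{Step 4: candidates.} There are $m$ vertices, so we need only count triples. Sort them according to the numbers $t,t'$ of the form $2^k\tau$ for which
\[
t\le|d_w-d_z|+\tau<2t,\qquad t'\le|d_v-d_z|+\tau<2t'.
\]
Here $\tau\le t\le4K\lambda$ and $\rho(v,z)\le4K\lambda^2/t$.

In case (a) the conditions are symmetric in $v,w$, so we may assume $t\le t'\le4K\lambda$. By \eqref{pairs} with $H=4K\lambda^2/t'$, there are $\lesssim1+mt/t'$ choices of $(z,w)$. By \eqref{ball} there are then $\lesssim t'/t$ choices of $v$. The product is $\lesssim m$, since $t'/t\lesssim\sqrt m$.

In case (b), fix $t$ and a power of two $g$ with $g\le g(z)<2g$. The vertex $z$ is $2t$-short, so by \eqref{short1} it has $\lesssim1+mt/(g\lambda)$ choices. By \eqref{ball} there are then $\lesssim1$ choices of $w$ and $\lesssim g\lambda/t$ choices of $v$. The product is $\lesssim g\lambda/t+m\lesssim m$. Summing over the $\lesssim1$ classes proves (1).

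\emph{Step 5: events.} By \eqref{ball} with $z$ the root, an interval of length $t\ge\tau$ contains the depths of $\lesssim t/\tau$ vertices. This proves (2) for vertices.

Now let the fork $(v,w;z)$ be a $4K$-event, named so that the death of $w$ is revealed before that of $v$. Then $R_{4K}(v,w,z)$ holds, because $(b+\lambda)(a+\tau)\le(a+\lambda)(b+\tau)$ for $a\le b$. So, if $y$ is the parent of $v$, the pair $(z,w)$ belongs to
\[
\mathcal D(y)=\{(z,w):z\preceq y,\ z\prec w,\ (d_y-d_z+\lambda)(d_w-d_z+\tau)\le4K\lambda^2\}.
\]
For each $t$ as in Step 4, there are $\lesssim1$ choices of $z$ here by \eqref{short2}, and $\lesssim1$ choices of $w$ by \eqref{ball}. Thus $|\mathcal D(y)|\lesssim1$.

Given an interval $I$ of length $\tau$, select the trial at time $h$ of a particle with parent $y$ if $h+d_w-d_z\in I$ for some $(z,w)\in\mathcal D(y)$ with $w$ already dead. This rule depends only on earlier outcomes. The particles concerned have depth within $O(K\lambda)$ of $I$, so they number $\lesssim\lambda/\tau$. Each has $\lesssim\tau$ selected trials. By the sampling bound, $\lesssim1$ selected trials are deaths, and each accounts for $\lesssim1$ events. This proves (2).
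\end{proof}

\subsection{Proof of the Separation Theorem}

\begin{proof}[Proof of Theorem~\ref{method}(1)]
By Lemma~\ref{random} we need only treat (G3). Suppose that it fails in $T$ for the event $X$ and the candidate $X'$. The difference of their levels is a nonzero linear form in the lengths, with integer coefficients of size at most $3$. Choose a vertex $u$ with nonzero coefficient, in a way depending only on the shape, $X$ and $X'$.

Increase $e_u$ by any integer $1\le s\le\tau$. This gives a tree $\widetilde T\in\Omega_m(\ell')$, where $\ell'=\ell+\lfloor\tau\rfloor$. Distances and differences of depths change by at most $\tau$. So in $\widetilde T$, $X$ is a $4K$-event, $X'$ is a $4K$-candidate, and their levels differ by at most $4\tau$. At most $2B+1$ pairs $(T,s)$ lead to the same $(\widetilde T,X,X')$.

By Lemma~\ref{random}, the average number of such pairs $(X,X')$ in a tree of $\Omega_m(\ell')$ is $\lesssim m$. Since $m\tau\le\ell$, we have $|\Omega_m(\ell')|\ll|\Omega_m(\ell)|$. So the proportion of trees failing (G3) is $\lesssim Bm/\tau\le Bm_0^{5/2}/\ell$.
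\end{proof}

\begin{proof}[Proof of Theorem~\ref{method}(2)]
By (G3), distinct vertices of the same tree have depths more than $B$ apart. We identify each vertex with its depth, so that a vertex or fork may belong to both trees. A \emph{discrepancy} is a vertex of just one tree, a common vertex with $\pi_v\ne\pi'_v$, or a fork of just one tree.

The vertices and forks of a tree determine its order relation, and the $\pi_v$ then determine its weights. So discrepancies exist. Let $h$ be their least level, and call a discrepancy \emph{low} if its level is at most $h+B$.

\emph{Step 1: a congruence.} Multiplying out gives
\begin{equation}\label{expand}
n(T)=\sum_S\prod_{v\in S}a_v3^{e_v},
\end{equation}
where $S$ runs over the subtrees containing the root. Put $Q_v=\pi_v3^{d_v}$. If $S$ has leaves $v_1,\ldots,v_k$, its term is $Q_{v_1}\cdots Q_{v_k}/(Q_{z_2}\cdots Q_{z_k})$, where $z_i$ is the deepest of the $v_i\wedge v_j$ with $j<i$.

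Suppose that $S$ has total length at most $h+B$. Then its proper subtrees have total length less than $h$. So if $k\ge2$, no vertex of $S$ is a discrepancy, and if $k\ge3$, no fork $(v_i,v_j;v_i\wedge v_j)$ is one. Hence the same leaves give the same term in $n(T')$, unless $k\le2$ and the corresponding vertex or fork is a discrepancy. The same holds with $T$ and $T'$ exchanged. Therefore
\begin{equation}\label{cong}
n(T)-n(T')\equiv\sum_{X\text{ low}}\epsilon_X3^{\operatorname{level}(X)}\pmod{3^{h+B+1}}.
\end{equation}
Here $\epsilon_X$ is prime to $3$ unless $X$ is a common vertex $v$. In that case $\epsilon_X=\pi_v-\pi'_v$, and $\ord\epsilon_X\le B$.

\emph{Step 2: a low fork is a $K$-candidate in both trees.} Let $(v,w;z)$ be a low discrepancy, a fork of $T^*\in\{T,T'\}$. Its three vertices have level below $h$, so they are common. By symmetry it suffices to show that it is a candidate in $T$. Put $t=d_w-d_z$ and $t^*=\min(t,\lambda)$. We first show that in $T$
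\begin{equation}\label{near}
\rho(v,z)\le8\Lambda^2\lambda^2/(t^*+\tau).
\end{equation}

If $t<\tau$ this follows from (G1). Otherwise (G2) gives a vertex $y\prec v$ of $T$, at most $\lceil\Lambda\lambda/t^*\rceil$ edges above $v$, which is the root or has a child $s\not\preceq v$ with $e_s\le t/2$. It is enough to prove $y\preceq z$ in $T$, since then $\rho(v,z)\le2(d_v-d_y)\le4\Lambda^2\lambda^2/t^*$.

This is clear if $y$ is the root or $y=z$, so assume neither. The fork $(v,s;y)$ of $T$ has level $d_v+e_s<d_v+t-B\le h$, so it belongs to both trees. Thus $y$ and $z$ both precede $v$ in $T^*$.

Suppose that $d_z<d_y$. Then $(y,w;z)$ is a fork of $T^*$ of level below $h$, and so belongs to both trees. As $y\prec v$ in both trees, $(v,w;z)$ belongs to both, a contradiction. So $d_y<d_z$. Then $(z,s;y)$ is a fork of $T^*$ of level below $h$, hence a fork of $T$, and $y\prec z$ in $T$. This proves \eqref{near}, for either ordering of $v,w$.

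Now order them so that $d_w<d_v$. Then $t\le\rho(v,z)$, so \eqref{near} gives $t\le8\Lambda^2\lambda$. This bound and \eqref{near} together give $R_K(v,w,z)$. Let $p$ be the parent of $v$ in $T^*$.

If $p=z$, then $d_v-d_z\le\Lambda\lambda$, and \eqref{near} for the other ordering gives $R_K(w,v,z)$. This is case (a).

If $p\ne z$, then $(p,w;z)$ is a fork of $T^*$ of level below $h$, hence a fork of $T$. So in $T$ we have $z\prec w$ and $z\prec p$, whence $d_v-d_z\le\Lambda\lambda+\Lambda\lambda g(z)\le K\lambda g(z)$. This is case (b).

\emph{Step 3: conclusion.} Let $X$ be a discrepancy of level $h$. By Step 2, every low fork is a candidate in both trees, and every low discrepancy is an event in a tree containing it. So by (G3), if some low discrepancy is a fork, it is the only one.

If there is a low discrepancy other than $X$, it follows that they are all vertices. By (G3) no two of them lie in the same tree. Then $X$ belongs to just one tree, and the other low discrepancy has level above $h$. In every case \eqref{cong} gives $\ord(n(T)-n(T'))\le h+B$.

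Finally, let $D=\min(D(T),D(T'))$. If $X$ is a fork, then $h=d_v+t\le D+8\Lambda^2\lambda$. If $X$ is a vertex, then it is a root or its parent is common, so $h\le D+\Lambda\lambda$. In both cases $h+B\le D+K\lambda$.
\end{proof}

\section{Applications}

We now deduce the results of the introduction. A weighted tree with $m\ge2$ vertices satisfies $\cpx{n(T)}\le m-1+\sum\cpx{a_v3^{e_v}}$. The sum \eqref{expand} has between $2$ and $2^m$ terms, of which the largest is $\prod a_v3^{e_v}$. Hence
\begin{equation}\label{value}
n(T)\le3^{m+\sum e_v}\prod a_v,\qquad\delta(n(T))<m-1+\sum\delta(3a_v).
\end{equation}
Note also that an isomorphism class contains at most $m!$ trees on $\{1,\ldots,m\}$.

\subsection{A fixed bound on the defect}\label{secfixed}

\begin{proof}[Proof of Theorem~\ref{fixed}]
Let $t=r-\lfloor r\rfloor$, and let $\mathcal N$ be the set of $m$-tuples $(a_v)$ of positive integers prime to $3$ with $\sum\delta(3a_v)\le t$. Numbers of equal defect differ by a factor which is a power of $3$, so Theorem~\ref{list} gives $|\mathcal N|=N_m(t)$.

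Apply Theorem~\ref{method} with $m_0=m$, $B=O_r(1)$ and $\ell=\lfloor L\rfloor-O_r(1)$. The generic trees with weights in $\mathcal N$ have at least $(1-o(1))|\mathcal N|m^{m-1}\binom\ell m/m!$ distinct values. By \eqref{value} these are all counted by $A_r(x)$, which gives the lower bound.

For the upper bound, choose $0<\eta<1-t$ so that no sum of $m$ defects lies in $(t,t+\eta]$, and fix $Y\ge9r/\eta$. By \eqref{fine}, a $Y$-tree of a number $n\ge2$ counted by $A_r(x)$ has at most $m$ vertices. Apart from the exponents of $3$ there are $O_r(1)$ choices for the tree, so trees with fewer than $m$ vertices contribute $O_r(L^{m-1})$.

If there are $m$ vertices, then \eqref{fine} shows that all $b_v=1$ and $\sum\delta(p)<t+\eta$. The factors at $v$ form a good factorization of $c_v$, unless $c_v=1$. So by Theorem~\ref{list} and the choice of $\eta$, we have $c_v=a_v3^{e_v}$ with $(a_v)\in\mathcal N$. Lemma~\ref{count} completes the proof.
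\end{proof}

\subsection{The uniform asymptotic formula}\label{secuniform}

We first record how fast $M(t)$ grows.

\begin{lem}\label{decay}
Let $r$ be sufficiently large, with $r\le L^{2/5}$, and put $\sigma=(r/L)^{2/3}+r^{-6}$.
\begin{enumerate}
\item For $t\le r+1$ we have $M(t-1)\le(2r/L)M(t)$.
\item For $r-2\le t\le r+1$, the terms with $m<(r+1)/2$ make up a proportion $O(r/L)$ of $M(t)$.
\item For $r-1\le t\le r+1$ we have $M(t-0.68)\ll\sigma M(t)$.
\item For $r\le t\le r+1$ and integers $\kappa\ge0$ we have $M(t-0.68\kappa)\le(C\sigma)^\kappa M(t)$.
\end{enumerate}
\end{lem}

\begin{proof}
We have
\[
\frac{W(m+1,i,j)}{W(m,i,j)}\ge\frac L{m+1},\qquad\frac{W(m,i+1,j)}{W(m,i,j)}=\frac{m+i}{i+1},
\]
and likewise for $j$. Part (1) follows. For (2) and (3) we compare each term with a term of $M(t)$ obtained by one of boundedly many shifts of the indices.

For (2), use $(m+1,i,j)$ if $i,j<r/4$. Use $(m+1,i-10,j)$ if $i\ge r/4$, and $(m+1,i,j-2)$ in the remaining case. Since $10\alpha>1$ and $2\beta>1$, these are terms of $M(t)$. Each is larger than the original by a factor $\gg L/r$.

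For (3) we may assume $m\ge r/2$, by (2). Put $s=(m+i)/(i+1)$. Since $6\alpha<0.68$, we may shift to $(m,i+6,j)$, gaining a factor $\gg s^6$. This is $\gg r^6$ if $i<3$. If $i\ge3$, then since $1-3\alpha<0.68$ we may instead shift to $(m+1,i-3,j)$, gaining $\gg(L/r)s^{-3}$. The larger of these two gains is $\gg(L/r)^{2/3}$.

For (4), write $\kappa=3a+b$ with $0\le b\le2$. Apply (3) $b$ times and then (1) $2a$ times, noting that $3\cdot0.68>2$ and $(r/L)^2\le\sigma^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniform}]
For a fixed integer $r$ we have $M(r)\sim W(r+1,0,0)$ and $N_{r+1}(0)=1$, so Theorem~\ref{fixed} applies. By passing to subsequences, we may therefore assume that $r\to\infty$.

For the lower bound take $m_0=r+1$, $\ell=\lfloor L\rfloor-8r$ and $B=\lceil C\log r\rceil$. For each term $(m,i,j)$ of $M(r)$ with $m\ge m_0/2$, consider the generic trees in $\Omega_m(\ell)$, with all weights such that $\prod a_v=2^i5^j$. By \eqref{value} their values are counted by $A_r(x)$. By \eqref{baker} and Theorem~\ref{method}(2), non-isomorphic trees have distinct values, even when they come from different terms. By Theorem~\ref{method}(1), and since $r^2=o(L)$, each term gives at least $(1-o(1))W(m,i,j)$ classes. So $A_r(x)\ge(1-o(1))M(r)$ by Lemma~\ref{decay}(2).

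For the upper bound take $Y=r^C$ with $C$ a large integer, and put $\eta=9r/Y$. By \eqref{baker}, no number $m-1+i\alpha+j\beta$ lies in $(r,r+\eta]$. So $M(r+\eta)=M(r)$.

In a $Y$-tree, call a placed factor $p>5$ a \emph{mark} of cost $\delta(p)$, and call a number $b_v>1$ a mark of cost $\cpx{b_v}-3$. For a mark $\mu$ put $\kappa(\mu)=\lfloor\text{cost}/0.68\rfloor$, which is at least $1$. By Lemma~\ref{crude}, at most $(C\log r)^{8\kappa}$ possible marks have $\kappa(\mu)=\kappa$. Hence, in our range of $r$,
\[
\Sigma:=\sum_\mu(C\sigma)^{\kappa(\mu)}\ll\sigma(\log r)^8=o(1/r).
\]
Let a $Y$-tree of a number counted by $A_r(x)$ have $m$ vertices, $i$ factors $2$, $j$ factors $5$, and marks $\mu_1,\ldots,\mu_k$. By \eqref{fine},
\[
m-1+i\alpha+j\beta\le r+\eta-0.68\sum_l\kappa(\mu_l).
\]
The marks can be assigned to vertices in at most $(2r)^k$ ways. Lemmas~\ref{count} and~\ref{decay}(4) now give
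\[
A_r(x)\le1+(1+o(1))\sum_{k\ge0}(2r\Sigma)^kM(r+\eta)=(1+o(1))M(r).\qedhere
\]
\end{proof}

\subsection{The logarithm of the counting function}\label{seclog}

\begin{proof}[Proof of Theorem~\ref{logthm}]
Both $\log A_r(x)$ and $L\Psi(\theta)$ are $O(L)$, so we may assume that $\theta$ is small. Let $u$ attain the minimum defining $\Psi(\theta)$, and put $\nu=euP(u)$ and $E=\log(1/\theta)$. Differentiation gives
\begin{equation}\label{saddle}
\theta=\nu\Bigl(1+\frac{\alpha u^\alpha}{1-u^\alpha}+\frac{\beta u^\beta}{1-u^\beta}\Bigr),
\end{equation}
so $\nu\sim eu\sim\theta$ as $\theta\to0$. The function $\theta\log(1/u)+eu$ has minimum $\theta\log(e^2/\theta)$, attained at $\theta/e$, and $P(u)-1\sim u^\alpha$. The expansion of $\Psi$ follows.

\emph{Upper bound.} We use Rankin's method. Define $s>0$ by $1-3^{-s}=\nu(1+u^{2/3})$, and put
\[
f(n)=u^{\delta(n)}n^{-s},\qquad Z_N=1+\sum_{2\le n\le N}f(n).
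\]
We show by induction that $Z_N\le1/u$. Good factorizations give $Z_N\le\prod_{p\le N}(1-f(p))^{-1}$, the product being over irreducibles. The factors $p=2,3,5$ contribute at most $P(u)/(1-3^{-s})$.

Let $Y=\lceil1/u\rceil$. By Lemma~\ref{crude},
\[
\sum_{5<p\le Y}f(p)\le u^{\delta(7)}A_1(Y)+\sum_{k\ge1}u^kA_{k+1}(Y)\ll u^{0.68}.
\]
By Lemma~\ref{split} and the inductive hypothesis,
\[
\sum_{Y<p\le N}f(p)\le Z_{N-1}\Bigl(u^{1-3/Y}+\sum_{k\ge5}3^{k/3}u^{k-2}\Bigr)\le1+O(u\log(1/u)).
\]
Since $f(p)\le u^{0.68}$ for each $p>5$, we conclude for small $u$ that
\[
Z_N\le\frac{P(u)\,e\,(1+O(u^{0.68}))}{euP(u)(1+u^{2/3})}\le\frac1u.
\]
It follows that $A_r(x)\le u^{-r-1}x^s$. As $s\log3=\nu+O(\theta^{5/3})$, this is the required upper bound.

\emph{Lower bound.} We join many small generic trees into a chain. We may assume $r\ge E^{12}$, since otherwise $L\Psi(\theta)\ll E^{13}$. With $C_1$ a large constant, put
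\[
k=\lceil L\theta^{5/3}E^{C_1}\rceil,\qquad\ell=\lfloor L/k-\theta^{-1}E^{11}\rfloor,\qquad m=m_0=\lfloor\nu\ell\rfloor.
\]
Then $\theta^{-1}E^{12}\ll\ell\le\theta^{-5/3}E^{-C_1}$. In particular $\log\ell\asymp E$ and $\lambda\asymp1/\theta$.

The distribution $\binom{m+i-1}{i}u^{i\alpha}(1-u^\alpha)^m$ has mean $mu^\alpha/(1-u^\alpha)\le m$. Take for $i$ its mode $\lfloor(m-1)u^\alpha/(1-u^\alpha)\rfloor$, which has probability $\gg1/m$ by Markov's inequality. Define $j$ in the same way from $\beta$. By \eqref{saddle},
\[
\theta\ell-O(1)\le m+i\alpha+j\beta\le\theta\ell.
\]

Take $B=\lceil CE\rceil$ as required by \eqref{baker}. Then $Bm^{5/2}/\ell\ll E^{1-3C_1/2}$, so at least half of $\Omega_m(\ell)$ is generic. Let $\mathcal T$ be the set of isomorphism classes of these generic trees with weights of product $2^i5^j$. By Stirling's formula,
\[
|\mathcal T|\gg\frac{m^{m-3}}{m!^2}(\ell uP(u))^mu^{-(m+i\alpha+j\beta)}\ge\ell^{-C}e^{\nu\ell}u^{-\theta\ell}=\ell^{-C}e^{\ell\Psi(\theta)}.
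\]

Given $T_1,\ldots,T_k\in\mathcal T$, attach the root of each $T_{l+1}$ as a child of the deepest vertex of $T_l$, and increase its length by $G=\lceil K\lambda\rceil\ll\theta^{-1}E^{10}$. By \eqref{value} the resulting tree has value at most $3^{k(\ell+G+4m)}\le x$, and this value has defect less than $k\theta\ell\le r$. By \eqref{expand} the value equals
\[
n(T_1)+3^{D(T_1)+G}\,UN.
\]
Here $U$ is a positive integer depending only on $T_1$, and $N$ is the value of the chain $T_2,\ldots,T_k$, or $0$ if $k=1$. Since $3\mid N$, Theorem~\ref{method}(2) shows that the value determines $T_1$. It then determines $N$, and by induction all the $T_l$. Therefore
\[
\log A_r(x)\ge k\log|\mathcal T|\ge L\Psi(\theta)-O(kE^{12}).
\]
As $k\le1+r\theta^{2/3}E^{C_1}$, the theorem follows.
\end{proof}

\subsection{The range of the closed formula}\label{secclosed}

\begin{proof}[Proof of Corollary~\ref{closed}]
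Let $r\le L^\xi$ and $u=(r+1)/L$, so that $ru^\beta\le ru^\alpha\le2$. A term of $M(r)$ with $m=r+1-k$ satisfies
\[
W(m,i,j)\le W(r+1,0,0)\,u^k\,\frac{(10r)^{i+j}}{i!\,j!},\qquad k\ge i\alpha+j\beta.
\]
The number $i\alpha+j\beta$ is irrational unless $i=j=0$. So every term other than $W(r+1,0,0)$ has $k\ge\lfloor i\alpha+j\beta\rfloor+1$. Divided by $W(r+1,0,0)$, these terms sum to at most
\[
2\sum_{i,j\ge0}\frac{20^{i+j}}{i!\,j!}\,u^{1-\{i\alpha+j\beta\}},
\]
where the braces denote the fractional part. This tends to $0$ by dominated convergence, and Theorem~\ref{uniform} gives the first assertion.

For $r=\lfloor L^{\xi'}\rfloor$, Theorem~\ref{logthm} and Stirling's formula show that the logarithm of the ratio is $(1+o(1))\,r\,(r/(eL))^\alpha+O((\log L)^C)$. The first term grows like a positive power of $L$.
\end{proof}

\subsection{The whole range}\label{secwhole}

We use a theorem of Iwaniec \cite{Iw}: for $y\ge2$, every interval of length $Cy^2$ contains an integer with no prime factor up to $y$.

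\begin{proof}[Proof of Theorem~\ref{whole}]
Let $\Phi^+(\theta)$ and $\Phi^-(\theta)$ be the upper and lower limits of $L^{-1}\log A_{\theta L}(x)$. Fix $\theta'>\theta$ and a large integer $k$. For large $y$, let $\mathcal Q$ be the set of products of $k$ numbers counted by $A_{\theta\log_3y}(y)$. By the divisor bound,
\[
|\mathcal Q|\ge A_{\theta\log_3y}(y)^k\,y^{-o(1)}\qquad(y\to\infty).
\]
Let $R$ be the power of $3$ in $[y^3,3y^3)$. For each $N\ge1$ choose $1\le b(N)<R$ so that $RN+b(N)$ has no prime factor up to $y$. For $Q\in\mathcal Q$, the number $N'=Q(RN+b(N))$ determines $Q$, as its part composed of primes up to $y$. It then determines $N$. Moreover
\begin{gather*}
N'\le y^{k+4}N,\\
\delta(N')\le\delta(N)+\delta(Q)+\cpx{b(N)}\le\delta(N)+(k\theta+15)\log_3y.
\end{gather*}

Start from $N=1$ and iterate $J=\lfloor L/((k+4)\log_3y)\rfloor$ times. For large $x$ this gives $|\mathcal Q|^J$ distinct numbers up to $x$, all of defect less than $\theta'L$. Letting $x$, then $y$ along a suitable sequence, and then $k$ tend to infinity, we get $\Phi^-(\theta')\ge\Phi^+(\theta)$.

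On the other hand, $A_{\theta L}(x)\ge A_{\theta L}(x^{\theta/\theta'})$ gives $\Phi^-(\theta)\ge(\theta/\theta')\Phi^-(\theta')$. Letting $\theta'$ decrease to $\theta$ shows that the limit $\Phi(\theta)$ exists. The divisor bound also gives
\[
A_{r_1+r_2}(x_1x_2)\ge A_{r_1}(x_1)A_{r_2}(x_2)(x_1x_2)^{-o(1)}.
\]
So $\Phi$ is concave, and hence continuous on $(0,\infty)$.

For the remaining assertions we may assume that $r/L$ tends to a limit in $[0,\infty]$. If the limit is infinite, both $\log A_r(x)$ and $L\Phi((r+1)/L)$ are $O(L)=o(r)$. If it is positive and finite, we use the continuity of $\Phi$ and the monotonicity of $A_r(x)$ in $r$. If it is $0$, then
\[
\log A_r(x)=(r+1)\log\frac{e^2L}{r+1}+o(r),
\]
by Corollary~\ref{closed} when $r\le L^\xi$ and by Theorem~\ref{logthm} otherwise. Theorem~\ref{logthm} also gives $\Phi(\theta)=\theta\log(e^2/\theta)+o(\theta)$ as $\theta\to0$, which completes the proof.
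\end{proof}

\end{document}
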